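\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmmain}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\def\upset{\mathord{\uparrow}}
\def\calQ{\mathcal{Q}}
\DeclareMathOperator\wcol{wcol}

\title{Laminarity and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walczak proved that dimension is bounded for posets of bounded height whose cover graphs exclude a fixed topological minor.
We give a short proof of this theorem from first principles.
We show that such a poset splits into a bounded number of parts, on each of which the principal up-sets form a laminar family.
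Every part then contributes just two linear extensions to a realizer.
The proof uses no structure theorems, no alternating cycles, and no coloring of incomparable pairs.
\end{abstract}

\maketitle

\section{Introduction}

All posets and graphs in this paper are finite.
A \emph{realizer} of a poset $P$ is a non-empty family of linear extensions whose intersection is $P$, and the \emph{dimension} of $P$, defined by Dushnik and Miller \cite{DM41}, is the least size of a realizer.
We study how the dimension is controlled by the \emph{cover graph} of $P$, which is the order diagram viewed as an undirected graph.

A sparse cover graph alone does not force small dimension.
Although the dimension is at most $3$ when the cover graph is a tree \cite{TM77}, it can be arbitrarily large when the cover graph is planar \cite{Kel81}.
The situation changes once the height is bounded.
The dimension is then bounded if the cover graph has bounded degree \cite{FK86}, is planar \cite{ST14}, or has bounded tree-width \cite{JMM+16}.
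Walczak found a common generalization of these three results.

\begin{thmmain}[Walczak \cite{Wal17}]
\label{thm:main}
For every graph\/ $F$ and every positive integer\/ $h$, there is\/ $D$ such that every poset of height at most\/ $h$ whose cover graph contains no subdivision of\/ $F$ has dimension at most\/ $D$.
\end{thmmain}

The original proof goes through the structure theorems of Robertson and Seymour and of Grohe and Marx.
Micek and Wiechert \cite{MW17} replaced these by an iterative construction of a clique subdivision.
Joret, Micek, and Wiechert \cite{JMW18} extended the theorem to classes with bounded expansion using centered colorings.

The simplest earlier proof that we know is due to Joret, Micek, Ossona de Mendez, and Wiechert \cite{JMOW19}.
They bound the dimension by $4^c$, where $c=\wcol_{3h-3}(G)$ is a weak coloring number \cite{KY03} of the cover graph $G$.
To this end, they label every incomparable pair with three sets of colors, and they rule out an alternating cycle of equally labeled pairs by an extremal choice along the cycle and an analysis of two cases.
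Theorem \ref{thm:main} then follows from a separate bound on weak coloring numbers, obtained in \cite{Zhu09} or, through the notion of admissibility, in \cite{Dvo13,GKR+18}.

We simplify both halves of that route.
A family of sets is \emph{laminar} if any two of its members are disjoint or nested.
Call a subset $Y$ of a poset $P$ \emph{laminar} if the sets $\{y\in Y\colon y\geq_Px\}$, for $x\in P$, form a laminar family.
A partition of $P$ into $m$ laminar sets immediately gives a realizer of size $2m$ (Lemma \ref{lem:dimension}), so Theorem \ref{thm:main} is a consequence of the following.

\begin{thmmain}
\label{thm:laminar}
For every graph\/ $F$ and every positive integer\/ $h$, there is\/ $m$ such that every poset of height at most\/ $h$ whose cover graph contains no subdivision of\/ $F$ has a partition into at most\/ $m$ laminar sets.
\end{thmmain}

The gain is that we classify elements rather than pairs, by one set of colors rather than three, and that we need to exclude only a single configuration of five elements rather than cycles of every length.
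On the graph side, the bound on weak coloring numbers comes from two short inductions.
The only other ingredient is Mader's classical bound on the number of edges in a graph with no subdivision of $F$.
We reproduce its one-paragraph proof, so nothing is used as a black box.

Several ideas are borrowed.
The greedy coloring along a vertex order, the set of colors that we attach to an element, and the identification of two equally colored vertices by a short walk all come from \cite{JMOW19}.
Laminar families were used to bound dimension in \cite{JMW18}, following Reidl, S\'anchez Villaamil, and Stavropoulos \cite{RSS19}.
Their members are equivalence classes defined by color sequences of chains, and a further argument with alternating cycles is needed to reach the dimension.
Maximal families of internally disjoint paths are used by Grohe et~al.\ \cite{GKR+18}, and building a vertex order backwards is standard \cite{Dvo13}.
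To our knowledge, what is new is the observation that entire up-sets are laminar on each part (Lemma \ref{lem:types}), together with the induction in Lemma \ref{lem:shortcuts}, which replaces the admissibility argument.

\section{Preliminaries}

\subsection{Graph terminology and notation}

Graphs are simple.
The \emph{length} of a path or a walk is its number of edges, and the \emph{inner} vertices of a path are those other than its ends.
A graph $H$ is a \emph{topological minor} of $G$ if some subdivision of $H$ is a subgraph of $G$.
This relation is transitive.
For a positive integer $d$, we call $G$ \emph{$d$-sparse} if $|E(H)|\leq d\,|V(H)|$ for every topological minor $H$ of $G$.

\begin{lemma}[Mader \cite{Mad67}]
\label{lem:mader}
Let\/ $F$ be a non-empty graph, and let\/ $d=2^{|E(F)|}|V(F)|$.
Every non-empty graph\/ $G$ with\/ $|E(G)|\geq d\,|V(G)|$ contains a subdivision of\/ $F$.
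Consequently, every graph that contains no subdivision of\/ $F$ is\/ $d$-sparse.
\end{lemma}

\noindent
The standard proof is recalled in Section \ref{sec:mader}.

\subsection{Poset terminology and notation}

The order of a poset $P$ is denoted by $\leq_P$, and $\upset x$ stands for $\{y\in P\colon x\leq_Py\}$.
Thus $Y\subseteq P$ is laminar when the family $\{Y\cap\upset x\colon x\in P\}$ is laminar.
The \emph{height} of $P$ is the largest size of a chain.
Two elements $x<_Py$ are adjacent in the cover graph when no element lies strictly between them.
A \emph{covering chain} from $x$ to $y$ is a path $x=z_0<_P\cdots<_Pz_\ell=y$ in the cover graph, where $\ell=0$ is allowed.
It exists whenever $x\leq_Py$, and its length is less than the height of $P$.

\subsection{A preliminary bound on the dimension}

The next lemma is a variant of the old fact that intervals ordered by inclusion have dimension at most $2$ \cite{DM41}.

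\begin{lemma}
\label{lem:dimension}
If a poset\/ $P$ is the union of\/ $m\geq 1$ laminar sets, then its dimension is at most\/ $2m$.
\end{lemma}

\begin{proof}
Let $Y$ be one of these sets.
List the elements of $Y$ so that every set $Y\cap\upset x$ is an interval of the list.
This is possible for every laminar family on $Y$: its maximal members other than $Y$ are pairwise disjoint, so we can list each of them recursively, concatenate the lists, and append the remaining elements.

For $x\in P$, let $f(x)$ be the first position in the list occupied by an element of $\upset x$, or $\infty$ if there is none.
If $x\leq_Px'$, then $\upset x\supseteq\upset x'$ and so $f(x)\leq f(x')$.
Hence sorting $P$ by $f$, with ties broken by a fixed linear extension, gives a linear extension $L_Y$ of $P$.
The reversed list gives a linear extension $L'_Y$ in the same way.

Suppose $y\in Y$ and $x\not\leq_Py$.
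Then $y$ lies outside the interval $Y\cap\upset x$, so it precedes all of that interval in the list or in its reverse.
As $y\in\upset y$, it follows that $y$ precedes $x$ in $L_Y$ or in $L'_Y$.
Therefore, the extensions $L_Y$ and $L'_Y$, over all $m$ sets $Y$, form a realizer.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Overview}

Subsections \ref{subsec:shortcuts} and \ref{subsec:coloring} concern graphs only.
They equip a $d$-sparse graph with a linear order $\prec$ on its vertices and with a coloring that uses few colors.
The words \emph{earlier} and \emph{earliest} always refer to $\prec$, which is unrelated to the order of the poset.
The property we need, for a given $r$, is the following.
\begin{equation}
\label{eq:good}
\tag{$*$}
\parbox{0.8\textwidth}{If a walk of length at most $r$ has ends of the same color, and one of the ends is the earliest vertex of the walk, then the two ends coincide.}
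\end{equation}
In subsection \ref{subsec:types}, we turn such a coloring of the cover graph into a partition of the poset into laminar sets.

\subsection{Shortcuts}
\label{subsec:shortcuts}

\begin{lemma}
\label{lem:shortcuts}
Let\/ $G$ be a\/ $d$-sparse graph, $S\subseteq V(G)$, and\/ $r\geq 0$.
There is a graph\/ $H$ on\/ $V(G)$ with at most\/ $(r+1)!\,d^r|S|$ edges such that, for every path\/ $v_0\ldots v_\ell$ in\/ $G$ with\/ $1\leq\ell\leq r$ and\/ $v_0,v_\ell\in S$, some\/ $v_i$ is a neighbor of\/ $v_0$ in\/ $H$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $S$ at once.
For $r=0$, the edgeless graph will do.
Let $r\geq 1$, and consider the paths of length between $1$ and $r$ that meet $S$ exactly in their ends.
Take a maximal family $\calQ$ of such paths in which no two share an inner vertex or have the same pair of ends.
The pairs of ends form a graph $H_0$ on $S$ that is a topological minor of $G$, so $|\calQ|=|E(H_0)|\leq d\,|S|$.
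Let $S'$ consist of $S$ and the inner vertices of the paths in $\calQ$.
Then $|S'|\leq|S|+(r-1)d\,|S|\leq rd\,|S|$.
Let $H'$ be given by the induction hypothesis for $S'$ and $r-1$, and let $H=H_0\cup H'$.
We have
\[
|E(H)|\leq d\,|S|+r!\,d^{r-1}\cdot rd\,|S|\leq(r+1)!\,d^r|S|.
\]

Now take a path $v_0\ldots v_\ell$ as in the statement.
If it has an inner vertex $v_j\in S'$, then the shorter path $v_0\ldots v_j$ contains a neighbor of $v_0$ in $H'$.
Otherwise, by maximality, $\calQ$ contains a path with ends $v_0$ and $v_\ell$, so $v_\ell$ is a neighbor of $v_0$ in $H_0$.
\end{proof}

\subsection{Ordering and coloring}
\label{subsec:coloring}

\begin{lemma}
\label{lem:coloring}
Let\/ $G$ be a\/ $d$-sparse graph, $r\geq 1$, and\/ $k=2(r+1)!\,d^r$.
The vertices of\/ $G$ have a linear order and a coloring with at most\/ $(k+1)^r$ colors that satisfy\/ \eqref{eq:good}.
\end{lemma}

\begin{proof}
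We build the order from last to first.
Let $S\neq\emptyset$ be the set of vertices not yet placed, and let $H$ be given by Lemma \ref{lem:shortcuts}.
Since $2|E(H)|\leq k|S|$, some $v\in S$ has at most $k$ neighbors in $H$.
Call the set of these neighbors $N(v)$, and place $v$ last among the vertices of $S$.
In the resulting order, every path of length at most $r$ from a vertex $v$ to an earlier vertex meets $N(v)$, and $v\notin N(v)$.

Let $W_\ell(v)$ be the set of all $u$ such that $u$ is the earliest vertex of some path of length at most $\ell$ from $v$ to $u$.
Thus $W_0(v)=\{v\}$.
If $1\leq\ell\leq r$ and $u\neq v$, then such a path meets $N(v)$ in some $w\neq v$, and its part from $w$ to $u$ shows that $u\in W_{\ell-1}(w)$.
Hence
\[
W_\ell(v)\subseteq\{v\}\cup\bigcup_{w\in N(v)}W_{\ell-1}(w),
\]
and induction on $\ell$ gives $|W_r(v)|\leq(k+1)^r$ for all $v$.

Color the vertices from first to last with $(k+1)^r$ colors, giving each $v$ a color that does not appear on $W_r(v)\setminus\{v\}$.
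If a walk of length at most $r$ from $v$ to $u$ has $u$ as its earliest vertex, then it contains a path witnessing $u\in W_r(v)$.
So either $u=v$, or $u$ and $v$ have different colors.
\end{proof}

\subsection{Laminar sets}
\label{subsec:types}

The following lemma is the key step.

\begin{lemma}
\label{lem:types}
Let\/ $P$ be a poset of height at most\/ $h$.
If the cover graph of\/ $P$ has a vertex order and a coloring with\/ $c$ colors that satisfy\/ \eqref{eq:good} for\/ $r=5h$, then\/ $P$ has a partition into at most\/ $2^c$ laminar sets.
\end{lemma}

\begin{proof}
Say that $y$ \emph{sees} $q$ if $q$ is the earliest vertex of some covering chain from $q$ to $y$.
The \emph{type} of $y$ is the set of colors of the elements that $y$ sees.
There are at most $2^c$ types.
We claim that the set $Y$ of all elements of any given type is laminar.

Suppose that $Y\cap\upset x_1$ and $Y\cap\upset x_2$ are neither disjoint nor nested.
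Then there are $y_1,y,y_2\in Y$ with
\[
y_1\geq_Px_1\leq_Py\geq_Px_2\leq_Py_2,\qquad x_1\not\leq_Py_2,\qquad x_2\not\leq_Py_1.
\]
Covering chains for the four comparabilities make up a walk $R$ from $y_1$ to $y_2$ of length at most $4h$.
Let $q$ be the earliest vertex of $R$.
By symmetry, we may assume that $q$ lies on one of the two chains starting at $x_1$ (see Figure \ref{fig:fence}).
Then $x_1\leq_Pq$, and $y_1$ or $y$ sees $q$.
Since $y_2$ has the same type, it sees some $q'$ of the same color as $q$.

Follow $R$ from $q$ to $y_2$, and then descend to $q'$ along a covering chain whose earliest vertex is $q'$.
This walk has length at most $5h$, and its earliest vertex is $q$ or $q'$.
By \eqref{eq:good}, we have $q=q'$.
Hence $x_1\leq_Pq=q'\leq_Py_2$, a contradiction.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,minimum size=4pt,inner sep=0pt}]
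\node[dot,label=above:$y_1$] (y1) at (0,1.8) {};
\node[dot,label=left:$q$] (q) at (0.6,0.9) {};
\node[dot,label=below:$x_1$] (x1) at (1.2,0) {};
\node[dot,label=above:$y$] (y) at (2.4,1.8) {};
\node[dot,label=below:$x_2$] (x2) at (3.6,0) {};
\node[dot,label=above:$y_2$] (y2) at (4.8,1.8) {};
\node[dot,label=right:$q'$] (p) at (5.4,0.9) {};
\draw (y1)--(q);
\draw[very thick] (q)--(x1)--(y)--(x2)--(y2)--(p);
\end{tikzpicture}
\caption{The proof of Lemma \ref{lem:types}: segments are covering chains, and the bold walk forces $q=q'$}
\label{fig:fence}
\end{figure}

\subsection{Summary}

Let $P$ be a poset of height at most $h$ whose cover graph $G$ contains no subdivision of $F$.
By Lemma \ref{lem:mader}, $G$ is $d$-sparse with $d$ depending only on $F$.
By Lemma \ref{lem:coloring} with $r=5h$, it has an order and a coloring satisfying \eqref{eq:good} with at most
\[
c=\bigl(2(5h+1)!\,d^{5h}+1\bigr)^{5h}
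\]
colors.
Lemma \ref{lem:types} partitions $P$ into at most $2^c$ laminar sets, which proves Theorem \ref{thm:laminar}.
By Lemma \ref{lem:dimension}, the dimension of $P$ is at most $2^{c+1}$, which proves Theorem \ref{thm:main}.

Sparsity was used only in Lemma \ref{lem:shortcuts}, and only for subdivisions in which each edge becomes a path of length at most $5h$.
The same proof therefore gives the theorem of \cite{JMW18} for classes with bounded expansion, that is, classes in which the density of such topological minors is bounded for each bound on the length of the paths.

We have favored brevity over the size of the bound.
Our $c$ is $(2hd)^{O(h^2)}$, whereas \cite{JMOW19} combined with \cite{GKR+18} bounds the dimension by $2^{(2hd)^{O(h)}}$.
The loss occurs only on the graph side.
Indeed, $\wcol_r(G)$ is by definition the minimum of $\max_v|W_r(v)|$ over all vertex orders, so the greedy coloring and Lemmas \ref{lem:types} and \ref{lem:dimension} bound the dimension by $2^{\wcol_{5h}(G)+1}$.
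With the estimate of \cite{GKR+18}, this is again $2^{(2hd)^{O(h)}}$.

\section{Proof of Lemma \ref{lem:mader}}
\label{sec:mader}

\begin{proof}[Proof of Lemma \ref{lem:mader}]
We follow Mader's argument, by induction on $|E(F)|$.
If $F$ has no edges, it suffices to note that $|V(G)|\geq d=|V(F)|$.
Otherwise, fix an edge $e$ of $F$.
Passing to a densest component, assume that $G$ is connected.
For a set $U$ inducing a connected subgraph, let $G/U$ be the simple graph obtained by contracting $U$ to one vertex.
Choose such a set $U$ maximal subject to $|E(G/U)|\geq d\,|V(G/U)|$; any single vertex satisfies this condition.
Since $G/U$ has an edge and $G$ is connected, the set $N$ of vertices outside $U$ with a neighbor in $U$ is non-empty.
If $v\in N$ has $j$ neighbors in $N$, then adding $v$ to $U$ removes one vertex and $j+1$ edges from $G/U$, so $j\geq d$ by maximality.
Thus $N$ spans at least $\frac{d}{2}|N|$ edges, and by induction it spans a subdivision of $F-e$.
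A path through $U$ supplies the missing edge $e$.
The second statement of the lemma follows from the first, as a topological minor of a graph with no subdivision of $F$ has no subdivision of $F$ either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DM41}
B.~Dushnik and E.~W. Miller, Partially ordered sets, \emph{Amer. J. Math.} 63, 600--610, 1941.

\bibitem{Dvo13}
Z.~Dvo\v{r}\'ak, Constant-factor approximation of the domination number in sparse graphs, \emph{European J. Combin.} 34, 833--840, 2013.

\bibitem{FK86}
Z.~F\"uredi and J.~Kahn, On the dimensions of ordered sets of bounded degree, \emph{Order} 3, 15--20, 1986.

\bibitem{GKR+18}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos, Coloring and covering nowhere dense graphs, \emph{SIAM J. Discrete Math.} 32, 2467--2481, 2018.

\bibitem{JMM+16}
G.~Joret, P.~Micek, K.~G. Milans, W.~T. Trotter, B.~Walczak, and R.~Wang, Tree-width and dimension, \emph{Combinatorica} 36, 431--450, 2016.

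\bibitem{JMOW19}
G.~Joret, P.~Micek, P.~Ossona de Mendez, and V.~Wiechert, Nowhere dense graph classes and dimension, \emph{Combinatorica} 39, 1055--1079, 2019.

\bibitem{JMW18}
G.~Joret, P.~Micek, and V.~Wiechert, Sparsity and dimension, \emph{Combinatorica} 38, 1129--1148, 2018.

\bibitem{Kel81}
D.~Kelly, On the dimension of partially ordered sets, \emph{Discrete Math.} 35, 135--156, 1981.

\bibitem{KY03}
H.~A. Kierstead and D.~Yang, Orderings on graphs and game coloring number, \emph{Order} 20, 255--264, 2003.

\bibitem{Mad67}
W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174, 265--268, 1967.

\bibitem{MW17}
P.~Micek and V.~Wiechert, Topological minors of cover graphs and dimension, \emph{J. Graph Theory} 86, 295--314, 2017.

\bibitem{RSS19}
F.~Reidl, F.~S\'anchez Villaamil, and K.~Stavropoulos, Characterising bounded expansion by neighbourhood complexity, \emph{European J. Combin.} 75, 152--168, 2019.

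\bibitem{ST14}
N.~Streib and W.~T. Trotter, Dimension and height for posets with planar cover graphs, \emph{European J. Combin.} 35, 474--489, 2014.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore, The dimension of planar posets, \emph{J. Combin. Theory Ser.~B} 22, 54--67, 1977.

\bibitem{Wal17}
B.~Walczak, Minors and dimension, \emph{J. Combin. Theory Ser.~B} 122, 668--689, 2017.

\bibitem{Zhu09}
X.~Zhu, Colouring graphs with bounded generalized colouring number, \emph{Discrete Math.} 309, 5562--5568, 2009.

\end{thebibliography}

\end{document}
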